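\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\let\eps=\varepsilon
\let\rho=\varrho
\let\setminus=\smallsetminus
\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title[A short proof for loose Hamilton cycles]{A short proof of the minimum vertex degree theorem for loose Hamilton cycles in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bu\ss, H\`an, and Schacht showed that minimum vertex degree $\left(\frac7{16}+o(1)\right)\binom n2$ forces a loose Hamilton cycle in a $3$-uniform hypergraph of even order~$n$.

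We give a short and elementary proof. Its main step is a greedy pass through the blocks of a random partition, which takes the place of the regularity lemma, blow-ups, and fractional tilings. The only results we quote are Hoeffding's inequality and the Erd\H os--Gallai theorem on paths in graphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cH=(V,E)$ be a $3$-uniform hypergraph, so that $E\subseteq\binom V3$. We abbreviate a triple $\{u,v,w\}$ to $uvw$. For $v,w\in V$ let $N(v,w)$ be the set of all $u$ with $uvw\in E$, where $N(v,v)=\varnothing$. The \emph{link graph} $L_v$ has vertex set $V$ and consists of all pairs $uw$ with $uvw\in E$. The \emph{minimum vertex degree} $\delta_1(\cH)$ is the smallest number of edges in a link graph, and the \emph{minimum collective degree} $\delta_2(\cH)$ is the smallest size of a set $N(v,w)$ with $v\neq w$.

A \emph{loose cycle} is a cyclic sequence $(v_1,\dots,v_{2r})$ of distinct vertices, $r\geq 3$, in which $v_{2i-1}v_{2i}v_{2i+1}$ is an edge for every $i\in[r]$. It is a \emph{Hamilton} cycle if it contains all of $V$, which requires $n=|V|$ to be even.

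The search for degree conditions that force Hamilton cycles in hypergraphs began with Katona and Kierstead~\cite{KK}. They considered tight cycles, in which any three consecutive vertices form an edge. R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS} showed that $\delta_2(\cH)\geq(1/2+o(1))n$ yields a tight Hamilton cycle. For loose cycles, K\"uhn and Osthus~\cite{KO} obtained the bound $(1/4+o(1))n$, which was extended to larger uniformities in~\cite{HS,KKMO}. The vertex degree problem for loose cycles was settled asymptotically by Bu\ss, H\`an, and Schacht~\cite{BHS}, and the purpose of this paper is a simpler proof of their theorem.

\begin{theorem}[Main result]\label{thm:main}
For every $\gamma>0$ there is an $n_0$ such that every $3$-uniform hypergraph $\cH$ with an even number $n>n_0$ of vertices and with
\[
\delta_1(\cH)>\left(\frac7{16}+\gamma\right)\binom n2
\]
has a loose Hamilton cycle.
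\end{theorem}

The hard part of~\cite{BHS} is to cover almost all vertices by few loose paths. This is done with two applications of the weak regularity lemma and a case analysis of fractional tilings. Han and Zhao~\cite{HZ}, who found the exact threshold for large $n$, simplified this step. They apply the regularity lemma once and analyse a largest tiling of the cluster hypergraph by a $4$-vertex hypergraph. Regularity is also used in the extension to larger uniformities~\cite{BMSSS}, and in Liu's spectral analogue~\cite{Liu}, where the tiling comes from linear programming duality. Lang and Sanhueza-Matamala~\cite{LS} avoid both regularity and absorption. They obtain Theorem~\ref{thm:main} from a general embedding theorem, proved with blow-up covers, and a fractional tiling threshold from~\cite{Lang}.

We construct the paths greedily, directly in $\cH$. The tiling problem is replaced by an easy fact about graphs: at density above $7/16$, two disjoint paths cover more than half of the vertices. To our knowledge this covering argument (Section~\ref{sec:tiling}) is new.

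The other ingredients are adapted from earlier work, and we prove all of them in full. The absorbing technique is due to R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS}. The connecting triples, the absorbing $7$-tuples, and the way to find them are from~\cite{BHS}. We need only the existence of one such tuple, because we confine the leftover to a small set fixed in advance and prepare an absorber for each of its pairs. This idea is familiar from iterative absorption (see, e.g.,~\cite{BKLO}). Random partitions into blocks that inherit a degree condition appear, for example, in~\cite{FK,KMP}, and reductions of degree conditions to extremal problems in links appear in~\cite{AFHRRS}.

For completeness we recall the example from~\cite{KO,BHS} which shows that the constant $7/16$ cannot be lowered.

\begin{fact}\label{fact:lb}
For all even $n\geq6$, some $3$-uniform hypergraph on $n$ vertices has minimum vertex degree $\frac7{16}\binom n2-O(n)$ and no loose Hamilton cycle.
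\end{fact}

\begin{proof}
Take all triples that meet a fixed set $A$ of $\lceil n/4\rceil-1$ vertices. The minimum vertex degree is $\binom{n-1}2-\binom{n-1-|A|}2=\frac7{16}\binom n2-O(n)$. No vertex lies in three edges of a loose cycle, so such a cycle has at most $2|A|<n/2$ edges.
\end{proof}

\section{Proof of the main result}

After an outline, we present the auxiliary lemmas in Section~\ref{sec:aux} and combine them in Section~\ref{sec:proof}. From now on $\cH=(V,E)$ is a $3$-uniform hypergraph on $n$ vertices.

\subsection{Outline of the proof}

A \emph{loose path} is a sequence $(v_1,\dots,v_{2r+1})$ of distinct vertices with $v_{2i-1}v_{2i}v_{2i+1}\in E$ for all $i\in[r]$. Its \emph{ends} are $v_1$ and $v_{2r+1}$. We allow $r=0$, so a single vertex is a loose path.

We first set aside a random \emph{reservoir} $R$ of about $n^{2/5}$ vertices. The Absorbing Lemma gives a short loose path that can take in any subset of $R$ of even size. The Path-tiling Lemma partitions the remaining vertices into at most $n^{1/3}$ loose paths. We join all these paths into a cycle through $R$ and absorb what is left of $R$.

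For the Path-tiling Lemma we go through small random blocks one at a time, keeping a pool of uncovered vertices. Suppose the pool is large. Then the pairs in the next block that form an edge with many pool vertices make up a graph of density above $7/16$, and two paths in this graph cover more than half of the block. Inserting a pool vertex into each of their edges produces two loose paths. These cover at least as many vertices as the block has brought in, so a large pool never grows.

\subsection{Auxiliary lemmas}\label{sec:aux}

For a non-empty set $B\subseteq V$ let
\[
\rho(B)=\min_{v\in V}\frac{2e(L_v[B])}{|B|^2}\,.
\]
Note that the minimum ranges over all vertices, including those outside $B$. Deleting a vertex from $B$ destroys at most $|B|$ edges of $L_v[B]$. Hence for every $F\subsetneq B$ we have
\begin{equation}\label{eq:delete}
\rho(B\setminus F)\geq\rho(B)-\frac{2|F|}{|B|}\,.
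\end{equation}

Our first lemma provides both the reservoir and the blocks. It is the only place where randomness is used.

\begin{lemma}[Partition lemma]\label{lem:partition}
Let $n$ be sufficiently large, let $W\subseteq V$, and let $m$ be an integer with $n^{1/4}\leq m\leq|W|$. Then there is a partition $W=B_0\cup B_1\cup\dots\cup B_k$ with $|B_0|<m$ such that
\[
|B_i|=m\quad\text{and}\quad\rho(B_i)\geq\rho(W)-2n^{-1/10}\quad\text{for all } i\in[k].
\]
\end{lemma}

\begin{proof}
Let $\eps=n^{-1/10}$. We use Hoeffding's inequality for sampling without replacement~\cite[Theorems~1 and~4]{Hoe}: if $g\colon W\to[0,1]$ and $B$ is a uniformly random $m$-subset of $W$, then the average of $g$ on $B$ falls more than $\eps$ below its average on $W$ with probability at most $\exp(-2\eps^2m)$.

Order $W$ at random and cut it into blocks of size $m$ and a remainder $B_0$. Apply the inequality to every block and to the following at most $2n^2$ functions on $W$: the indicator functions of the sets $N(v,w)\cap W$ for $v,w\in V$, and the functions $g_v(w)=|N(v,w)\cap W|/|W|$ for $v\in V$. Since $2n^3\exp(-2n^{1/20})<1$, there is an ordering for which none of these deviations occurs. For each of its blocks $B$ and each $v\in V$ we get
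\begin{align*}
\frac{2e(L_v[B])}{m^2}&=\frac1m\sum_{w\in B}\frac{|N(v,w)\cap B|}m
\geq\frac1m\sum_{w\in B}g_v(w)-\eps\\
&\geq\frac1{|W|}\sum_{w\in W}g_v(w)-2\eps=\frac{2e(L_v[W])}{|W|^2}-2\eps\,.\qedhere
\end{align*}
\end{proof}

We call $B\subseteq V$ \emph{dense} if $|B|\geq1000$ and $\rho(B)\geq7/16$. Given a dense set $B$ and a vertex $v\in V$, let
\[
S_v=\{w\in B\colon |N(v,w)\cap B|\geq7\}\,.
\]
At most $6|B|$ edges of $L_v[B]$ meet $B\setminus S_v$. As $\frac7{16}-\frac{12}{1000}>0.65^2$, it follows that
\begin{equation}\label{eq:S}
2e(L_v[S_v])>(0.65|B|)^2\quad\text{and hence}\quad|S_v|>0.65|B|\,.
\end{equation}

\begin{lemma}[Connecting lemma]\label{lem:connect}
If $B$ is dense and $x,y\in V\setminus B$ are distinct, then there is a loose path $(x,u,w,z,y)$ with $u,w,z\in B$.
\end{lemma}

\begin{proof}
By~\eqref{eq:S} there is a vertex $w\in S_x\cap S_y$. Pick distinct vertices $u\in N(x,w)\cap B$ and $z\in N(y,w)\cap B$.
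\end{proof}

Following~\cite{BHS}, we say that a loose path $(v_1,\dots,v_7)$ \emph{absorbs} two further vertices $x,y$ if $v_2xv_4$ and $v_4yv_6$ are edges. In this case
\begin{equation}\label{eq:switch}
(v_1,v_3,v_2,x,v_4,y,v_6,v_5,v_7)
\end{equation}
is a loose path with the same ends.

\begin{proposition}\label{prop:absorber}
If $B$ is dense and $x,y\in V\setminus B$ are distinct, then some loose path on seven vertices of $B$ absorbs $x,y$.
\end{proposition}

\begin{proof}
Put $b=|B|$ and $s=|S_y|$. Reversing an absorbing path exchanges the roles of $x$ and $y$, so we may assume $|S_x|\geq s$.

There is a vertex $v_4\in S_x$ with $|N(y,v_4)\cap B|>3b/8$. Indeed, otherwise at most $b-|S_x|\leq b-s$ vertices of the graph $L_y[S_y]$ have degree above $3b/8$. All its degrees are at most $s$, and $s>3b/8$ by~\eqref{eq:S}. Summing the degrees gives
\[
2e(L_y[S_y])\leq s\cdot\frac{3b}8+(b-s)\left(s-\frac{3b}8\right)=\left(\frac{5b}8\right)^2-\left(s-\frac{7b}8\right)^2,
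\]
which contradicts~\eqref{eq:S} because $5/8<0.65$.

Now choose, in this order and always within $B$,
\begin{align*}
v_2&\in N(x,v_4), & v_3&\in S_{v_2}\cap S_{v_4}, & v_1&\in N(v_2,v_3),\\
v_5&\in N(v_3,v_4), & v_6&\in N(y,v_4)\cap S_{v_5}, & v_7&\in N(v_5,v_6).
\end{align*}
By~\eqref{eq:S} there are more than $0.3b$ candidates for $v_3$, and more than $3b/8+0.65b-b\geq25$ for $v_6$. For each of the other four vertices there are at least seven candidates, by the definition of the sets $S_v$. So the seven vertices can be chosen distinct, and then $(v_1,\dots,v_7)$ is a loose path that absorbs $x,y$.
\end{proof}

The reservoir is so small that each of its pairs can be given an absorber of its own.

\begin{lemma}[Absorbing lemma]\label{lem:absorb}
Let $\gamma>0$ and let $n$ be sufficiently large. Suppose that $\rho(V)\geq\frac7{16}+\gamma$ and that $R\subseteq V$ satisfies $2\leq|R|\leq n^{2/5}$. Then there is a loose path $\cP$ in $V\setminus R$ with distinct ends and with $|V(\cP)\cup R|\leq5n^{4/5}$ such that for every $U\subseteq R$ of even size some loose path with vertex set $V(\cP)\cup U$ has the same ends as $\cP$.
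\end{lemma}

\begin{proof}
We treat the pairs of $R$ one after another. For each pair we find an absorbing path on seven new vertices by Proposition~\ref{prop:absorber}. Unless it is the first, we attach it to the path built so far by Lemma~\ref{lem:connect}, using three more new vertices. At any time, the set $F$ consisting of $R$ and all vertices used has size at most
\[
|R|+10\binom{|R|}2\leq5n^{4/5}.
\]
So $V\setminus F$ is dense by~\eqref{eq:delete}, and every step can be carried out. Let $\cP$ be the final path. Given $U$, split it into pairs and replace the absorbing path of each of these pairs by the path~\eqref{eq:switch}.
\end{proof}

The last lemma is the heart of the argument, and we prove it in Section~\ref{sec:tiling}. Unlike its counterpart in~\cite{BHS}, it allows the number of paths to grow with $n$.

\begin{lemma}[Path-tiling lemma]\label{lem:tiling}
Let $\gamma>0$ and let $n$ be sufficiently large. Every set $W\subseteq V$ with $|W|\geq n/2$ and $\rho(W)\geq\frac7{16}+\gamma$ can be partitioned into at most $n^{1/3}$ loose paths.
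\end{lemma}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be even and sufficiently large. The degree condition implies $\rho(V)\geq\frac7{16}+\frac\gamma2$. Applying Lemma~\ref{lem:partition} to $V$ and keeping one block, we get a set $R$ with
\[
|R|=\lfloor n^{2/5}\rfloor\quad\text{and}\quad\rho(R)\geq\frac7{16}+\frac\gamma4\,.
\]
Let $\cP_0$ be the path that Lemma~\ref{lem:absorb} provides for $R$, and let $W=V\setminus(V(\cP_0)\cup R)$. Then $|W|\geq n-5n^{4/5}\geq n/2$, and $\rho(W)\geq\frac7{16}+\frac\gamma4$ by~\eqref{eq:delete}. So Lemma~\ref{lem:tiling} partitions $W$ into loose paths $\cP_1,\dots,\cP_q$ with $q\leq n^{1/3}$.

For $i=0,\dots,q$ we connect the last vertex of $\cP_i$ to the first vertex of $\cP_{i+1}$, where $\cP_{q+1}=\cP_0$, by applying Lemma~\ref{lem:connect} to the unused part of $R$. Altogether this takes $3(q+1)=O(n^{-1/15}|R|)$ vertices, so by~\eqref{eq:delete} the unused part stays dense throughout.

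We obtain a loose cycle $\cC$ that contains $\cP_0$ and misses only a set $U\subseteq R$. Both $n$ and $|V(\cC)|$ are even, and therefore so is $|U|$. Replacing $\cP_0$ by a loose path on $V(\cP_0)\cup U$ with the same ends turns $\cC$ into a loose Hamilton cycle.
\end{proof}

\section{Proof of the Path-tiling Lemma}\label{sec:tiling}

We first prove the fact about graphs announced in the introduction and then deduce Lemma~\ref{lem:tiling} from it.

\subsection{Two paths in a graph}

We use the theorem of Erd\H os and Gallai~\cite{EG}: if a graph on $r$ vertices has no path on $t+1$ vertices, then it has at most $(t-1)r/2$ edges.

The next proposition explains the constant in Theorem~\ref{thm:main}. Its bound is asymptotically attained by the graph of all pairs meeting a set of $b/4$ vertices, which has the same shape as the smallest links in Fact~\ref{fact:lb}. Results of this kind also follow from Kopylov's theorem on long cycles~\cite{Kop}, but a standard longest path argument suffices.

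\begin{proposition}\label{prop:paths}
Every graph $G$ with $b\geq6$ vertices and at least $\frac7{32}b^2+b$ edges contains one path, or two disjoint paths, with at least $b/2+1$ vertices in total.
\end{proposition}

\begin{proof}
Suppose not. Let $P=p_1\dots p_s$ be a longest path in $G$, and let $t\leq s$ be the number of vertices of a longest path in $G-V(P)$. Then $s+t<b/2+1\leq2b/3$.

Among the vertices outside $P$, let $v$ have the largest number $d$ of neighbours on $P$. Since $P$ is longest, $v$ is adjacent neither to $p_s$ nor to two consecutive vertices of $P$. Thus $d\leq s/2$. Moreover, the $d$ successors on $P$ of these neighbours are pairwise non-adjacent. For if $vp_i$, $vp_j$, and $p_{i+1}p_{j+1}$ were edges with $i<j$, then
\[
p_1\dots p_i\,v\,p_jp_{j-1}\dots p_{i+1}\,p_{j+1}\dots p_s
\]
would be a longer path. Hence the number of edges that meet $P$ is at most
\[
\binom s2-\binom d2+(b-s)d\leq\frac{s^2-d^2}2+(b-s)d\leq\frac{bs}2-\frac{s^2}8\,.
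\]
The last step holds because the middle expression increases with $d$ up to $d=b-s$, and $d\leq s/2\leq b-s$.

By the Erd\H os--Gallai theorem, at most $(b-s)t/2$ edges avoid $P$. Since $t\leq s$ gives $s^2+4st\geq(s+t)^2$, we arrive at
\[
e(G)\leq\frac{b(s+t)}2-\frac{s^2+4st}8\leq\frac{b(s+t)}2-\frac{(s+t)^2}8\,.
\]
The function $x\mapsto bx/2-x^2/8$ is increasing on $[0,b]$, and its value at $b/2+1$ is less than $\frac7{32}b^2+\frac b2$. This contradicts the assumption on $e(G)$.
\end{proof}

\subsection{Covering the blocks one by one}

\begin{proof}[Proof of Lemma~\ref{lem:tiling}]
Let $m=\lceil n^{1/4}\rceil$ and $K=4m/\gamma$. Take the partition $W=B_0\cup\dots\cup B_k$ from Lemma~\ref{lem:partition}, and write $W_i=B_0\cup\dots\cup B_i$.

\begin{claim}\label{claim:sweep}
For every $i\in\{0,\dots,k\}$ there are at most three disjoint loose paths in $W_i$ that cover all but at most $K+m$ vertices of $W_i$.
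\end{claim}

For $i=k$ the claim proves the lemma. Indeed, regarding each uncovered vertex as a path, we obtain a partition of $W$ into at most $3+K+m\leq n^{1/3}$ loose paths.

We prove the claim by induction. For $i=0$ no path is needed, as $|B_0|<m$. Let $i\geq1$, take the paths for $W_{i-1}$, and let $U$ be the set of vertices of $W_{i-1}$ that they leave uncovered. By Lemma~\ref{lem:partition} and~\eqref{eq:delete}, every set $B$ obtained from $B_i$ by deleting at most six vertices satisfies
\begin{equation}\label{eq:block}
\rho(B)\geq\frac7{16}+\gamma-2n^{-1/10}-\frac{12}m\geq\frac7{16}+\frac\gamma2\,,
\end{equation}
and in particular it is dense. So at most two applications of Lemma~\ref{lem:connect} join our paths, if there are any, into a single loose path. From now on let $B$ be the set of vertices of $B_i$ not used for this, and put $b=|B|$, so that $m-6\leq b\leq m$.

The set of uncovered vertices of $W_i$ is now $U\cup B$. If $|U|\leq K$, we are done. Assume $|U|>K$, and let $G$ be the graph on $B$ in which $xy$ is an edge if $|N(x,y)\cap U|\geq m$. We count the edges of $\cH$ with one vertex in $U$ and two in $B$. By~\eqref{eq:block},
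\[
|U|\left(\frac7{16}+\frac\gamma2\right)\frac{b^2}2\leq\sum_{u\in U}e(L_u[B])\leq|U|\,e(G)+m\,\frac{b^2}2\,.
\]
Since $m/|U|<\gamma/4$ and $b\geq8/\gamma$, this yields
\[
e(G)\geq\left(\frac7{16}+\frac\gamma4\right)\frac{b^2}2\geq\frac7{32}b^2+b\,.
\]

By Proposition~\ref{prop:paths}, there are at most two disjoint paths in $G$ with at least $b/2+1$ vertices in total. Together they have fewer than $m$ edges. We can therefore go through their edges $xy$ and insert between $x$ and $y$ a vertex of $N(x,y)\cap U$ that has not been inserted before. This turns a path on $s$ vertices into a loose path on $2s-1$ vertices.

We have found at most two new loose paths, which are disjoint and cover at least $2(b/2+1)-2=b$ vertices of $U\cup B$. So there are at most three paths in all, and the number of vertices of $W_i$ that they leave uncovered is at most
\[
|U|+b-b=|U|\leq K+m\,.
\]
This proves Claim~\ref{claim:sweep}, and with it Lemma~\ref{lem:tiling}.
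\end{proof}

We remark that the proof gives a polynomial bound on $n_0$. Every loss of density that has to be compared with $\gamma$ is $O(n^{-1/15})$. Apart from that, $\gamma$ enters only through the conditions $b\geq8/\gamma$ and $3+K+m\leq n^{1/3}$. All of these requirements are met if $\gamma\geq n^{-1/20}$ and $n$ exceeds an absolute constant. Hence Theorem~\ref{thm:main} holds with $n_0=O(\gamma^{-20})$.

\end{document}
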